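\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbf 1}
\newcommand{\red}[1]{\xrightarrow{\;#1\;}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Self-Avoiding Walks with a Given Endpoint]
{\bfseries On the Number of Self-Avoiding Walks with a Given Endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_n(x)$ be the number of $n$-step self-avoiding walks from $0$ to $x$ in
$\Z^d$, $d\ge2$. We prove that, up to parity, moving $x$ to a neighbouring
site changes $c_n(x)$ by at most a constant factor, uniformly in a range
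$0<|x|\le\theta n$. This confirms a conjecture of Madras and Slade from 1993.
The proof rests on a deterministic result: a self-avoiding walk, however
densely packed, can be rewired inside a ball of bounded radius so that it
vacates a given cube and remains a single path. We also obtain a local Harnack
inequality for the two-point function which is uniform up to, and at, the
critical point.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{section1}

The self-avoiding walk is the basic lattice model of a linear polymer.
Detailed accounts can be found in the monograph \cite{MS} and the lecture notes
\cite{BDGS}. Write $|x|$ for the $\ell^1$-norm on $\Z^d$ and $e_1,\dots,e_d$
for the standard basis. An \emph{$n$-step self-avoiding walk} is a sequence
$\omega=(\omega_0,\dots,\omega_n)$ of distinct sites with
$|\omega_i-\omega_{i-1}|=1$; its length is $|\omega|=n$. Let $c_n(x)$ be the
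number of such walks from $0$ to $x$, let $c_n=\sum_xc_n(x)$, and let
$\mu=\lim_n c_n^{1/n}$ be the connective constant. Since $c_n(x)=0$ unless $n$
and $|x|$ have the same parity, it is convenient to work with
$$
   \bar c_n(x):=c_n(x)+c_{n+1}(x),
$$
where at most one of the two terms is non-zero.

For fixed $x\ne0$, the number $\bar c_n(x)$ is predicted to behave like
$n^{\alpha_{\rm sing}-2}\mu^n$, with an exponent $\alpha_{\rm sing}$ which
does not depend on $x$. Madras and Slade \cite[Conjecture 1.4.1]{MS} formulated
the independence of $x$ without assuming that the exponent exists. They
conjectured that for all $x,y\in\Z^d\setminus\{0\}$ there are $M_1,M_2>0$ with
\begin{equation}\label{conj}
   M_1\,\bar c_n(y)\le\bar c_n(x)\le M_2\,\bar c_n(y)
   \qquad\text{for all large }n.
\end{equation}
It is known that $\bar c_n(x)^{1/n}\to\mu$ for every $x\neq0$, see \cite{Ham}
and \cite[Section 3.2]{MS}, and that $\bar c_{n+2}(x)/\bar c_n(x)\to\mu^2$, see
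\cite[Section 7.3]{MS}. One half of \eqref{conj} is known for $y=e_1$: by
\cite[Proposition 7.4.4]{MS}, $\bar c_n(e_1)$ is at most a constant multiple of
$\bar c_n(x)$. To our knowledge the opposite inequality has remained open. This
matters because walks ending next to the origin correspond to polygons, and
several of the available upper bounds are stated for this case, see
\cite{M95,DGHM,H19}.

In this paper we prove \eqref{conj} in every dimension $d\ge2$. The endpoints
may even depend on $n$.

\begin{theorem}\label{main}
Let $d\ge2$. There are constants $C<\infty$, $\theta>0$ and $N<\infty$,
depending only on $d$, such that
\begin{equation}\label{harnack}
   \bar c_n(x)\le C^{|x-y|}\,\bar c_n(y)
\end{equation}
for all $n\ge N$ and all $x,y\in\Z^d\setminus\{0\}$ with $|x|,|y|\le\theta n$.
In particular, \eqref{conj} holds.
\end{theorem}

\begin{remark}
The origin has to be excluded, since $c_n(0)=0$ for $n\ge1$. Some restriction
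on $|x|/n$ is also necessary, since $\bar c_n(ne_1)=1$ and
$\bar c_n((n-1)e_1+e_2)=n$. By the sub-ballisticity theorem of Duminil-Copin
and Hammond \cite{DH}, all but an exponentially small fraction of the $n$-step
walks end in the range covered by Theorem \ref{main}. Endpoints at a distance
proportional to $n$ are the subject of Ornstein--Zernike theory, see \cite{IV},
whose estimates are not uniform as $x/n\to0$.
\end{remark}

One would like to prove \eqref{harnack} by changing a walk only near its
endpoint. The walk may, however, fill a large neighbourhood of that point. If
we erase it there, we are left with many long pieces. None of them can be
discarded, and all of them have to be joined into one path without closing a
loop. The rerouting in the proof of Kesten's pattern theorem \cite{K} is free
to choose favourable places along the walk, whereas here the place is
prescribed. Our main tool, Theorem \ref{clear}, says that the pieces can
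\emph{always} be joined if the erased region is a large $\ell^1$-ball. The
operation changes the length by a bounded amount, and we correct this with
Kesten's device of exchanging two local patterns.

Since the rewiring is deterministic, it also applies to weighted walks. In
Section \ref{section4} we deduce the analogue of \eqref{harnack} for the
two-point function $G_z(x)=\sum_nc_n(x)z^n$, for all $x,y\neq0$ and uniformly
as $z\uparrow z_c:=1/\mu$. Much finer information on $G_z$ is available for
fixed $z<z_c$, see \cite{I}, and for $d\ge5$, see \cite{Hara,LS}. These results
do not reach the critical point in dimensions $2$, $3$ and $4$.

We make no attempt to optimize constants. Our method does not show that
$\bar c_n(x)/\bar c_n(y)$ converges, and it does not decide whether $G_{z_c}$
is finite for $d\le4$.

\section{Reconnecting Paths in a Half-Ball}\label{section2}

We use the notation
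$$
   B_r=\{x\in\Z^d:|x|\le r\},\quad S_r=\{x\in\Z^d:|x|=r\},\quad
   Q_s=\{x\in\Z^d:\|x\|_\infty<s\}.
$$
Subsets of $\Z^d$ are regarded as induced subgraphs of the lattice.

A \emph{path system} is a finite graph without cycles in which every vertex has
degree one or two. It may be empty. The vertices of degree one are its
\emph{ends}; every component has exactly two of them. We do not require the
vertices and edges of a path system to belong to the lattice. This will allow
us to apply a result about $\Z^{d-1}$ to a hyperplane of $\Z^d$.

Let $R\subset\Z^d$ be finite and $U,V\subset R$. We write
$$
   U\red{R}V
$$
if the following holds: \emph{to every path system with no vertex in
$R\setminus U$ one can add lattice edges with both endpoints in $R$, so that
the result is a path system whose ends in $R$ all belong to $V$.} Vertices of
$U$ and $V$ are allowed to be unused or to have degree two. The relation is
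invariant under lattice symmetries and is preserved if $R$ is enlarged. The
following rules are immediate from the definition.
\begin{itemize}
\item[(R1)] If $R$ is the vertex set of a self-avoiding walk from $u$ to $v$,
possibly of length zero, then $\{u\}\red{R}\{v\}$.
\item[(R2)] If $U\red{R}V$, $U'\red{R'}V'$ and $R\cap R'=\emptyset$, then
$U\cup U'\red{R\cup R'}V\cup V'$.
\item[(R3)] If $U\red{R}V$, $V\red{R'}W$ and $R\cap R'=V$, then
$U\red{R\cup R'}W$.
\end{itemize}

For the rest of this section let $d\ge2$. We first show that ends can be pushed
inwards by one layer in an orthant. Set
$$
   \Delta_r=\{x\in S_r: x_1,\dots,x_d\ge0\}.
$$
Since $\Delta_{r-1}$ is smaller than $\Delta_r$, some ends may have to meet,
and this may close cycles. We will confine the meetings to a sparse set $D$.
Fix a prime $q>5^d$ and put
$$
   r_0=(d^4+d)q,\qquad
   D=\Big\{w\in\Z^d:\ \sum_{i=1}^d5^{i-1}w_i\equiv0\pmod q\Big\}.
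$$
This set has two properties.
\begin{itemize}
\item[(D1)] Distinct points of $D$ are at distance greater than $4$.
\item[(D2)] For $w\in\Z^d$ and $i\ne j$ there is $k\in\{0,\dots,q-1\}$ with
$w+k(e_i-e_j)\in D$.
\end{itemize}
Indeed, if $0<|v|\le4$, then $\sum_i5^{i-1}v_i$ has absolute value less than
$q$, and it is non-zero because the first non-zero coordinate of $v$ is not
divisible by $5$. This gives (D1). Property (D2) holds because
$5^{i-1}-5^{j-1}$ is invertible modulo $q$.

\begin{lemma}\label{hall}
For $r>r_0$ there is a map $\varphi:\Delta_r\to\Delta_{r-1}$ such that
$\varphi(u)$ is a neighbour of $u$ for every $u$, and
$\#\varphi^{-1}(w)\le1+\I_D(w)$ for every $w$.
\end{lemma}

\begin{proof}
We will put non-negative weights on the edges between $\Delta_r$ and
$\Delta_{r-1}$ such that the total weight is $1$ at every $u\in\Delta_r$ and at
most $1+\I_D(w)$ at every $w\in\Delta_{r-1}$. If $A\subset\Delta_r$ and $N(A)$
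is the set of its neighbours in $\Delta_{r-1}$, we then have
$$
   \#A\le\sum_{w\in N(A)}\big(1+\I_D(w)\big).
$$
Hall's marriage theorem, applied after duplicating the vertices of
$D\cap\Delta_{r-1}$, yields $\varphi$.

\medskip
\emph{Step 1.} Let $h(x)=\sum_i(x_i-q)^+$. On the orthant we have
$h(x)\ge|x|-dq$. For $u\in\Delta_r$ with $u_i\ge1$, give the edge $\{u,u-e_i\}$
the weight $(u_i-q)^+/h(u)$. The total weight at $u$ is $1$. For
$w\in\Delta_{r-1}$, the edge $\{w+e_i,w\}$ has weight
$$
   \frac{w_i-q+1}{h(w)+1}\quad\text{if }w_i\ge q,\qquad 0\quad\text{otherwise}.
$$
Let $m(w)=\#\{i:w_i\ge q\}$, which is at least $1$. The total weight at $w$ is
$1+\varepsilon(w)$, where
\begin{equation}\label{excess}
   0\le\varepsilon(w)=\frac{m(w)-1}{h(w)+1}\le\frac d{r-dq}\le\frac1{d^3q}.
\end{equation}
If $w_i$ is a largest coordinate of $w$, then $\{w+e_i,w\}$ is a heaviest of
the $d$ edges at $w$. Its weight is therefore at least $1/d$.

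\medskip
\emph{Step 2.} We move the excess to $D$. Let $\varepsilon(w)>0$, so that
$m(w)\ge2$. Choose $i$ such that $w_i$ is a largest coordinate, and $j\ne i$
with $w_j\ge q$. Put $w^k=w+k(e_i-e_j)$ and use (D2) to choose $0\le K<q$ with
$w^K\in D$. The points $w^0,\dots,w^K$ lie in $\Delta_{r-1}$, and for each of
them the $i$th coordinate is a largest one. For $0\le k<K$ let
$$
   u^k=w^k+e_i=w^{k+1}+e_j\in\Delta_r,
$$
and transfer the weight $\varepsilon(w)$ from the edge $\{u^k,w^k\}$ to the
edge $\{u^k,w^{k+1}\}$. The totals on $\Delta_r$ do not change. On
$\Delta_{r-1}$ the net effect is to move $\varepsilon(w)$ from $w$ to $w^K$.

We do this for all $w$ with $\varepsilon(w)>0$. A given vertex belongs to at
most $d^2q$ of the sequences $(w^k)$, since this vertex and the triple
$(i,j,k)$ determine $w$. By \eqref{excess}, an edge loses at most $1/d$ in
total. Only edges of initial weight at least $1/d$ lose anything, so the final
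weights are non-negative. The final total weight is $1$ at each vertex of
$\Delta_{r-1}\setminus D$ and at most $1+1/d$ at each vertex of
$\Delta_{r-1}\cap D$.
\end{proof}

The sparseness of $D$ leaves enough room to open all cycles created by
$\varphi$.

\begin{proposition}\label{layer}
For $r>r_0$ we have $\Delta_r\red{\Delta_r\cup\Delta_{r-1}}\Delta_{r-1}$.
\end{proposition}

\begin{proof}
Let $F$ be a path system with no vertex in $\Delta_{r-1}$. For every end
$u\in\Delta_r$ add the edge $\{u,\varphi(u)\}$. The new graph has no vertex of
degree one in $\Delta_r$ and all its degrees are at most two. Thus its
components are paths and cycles.

Each cycle contains a new edge, hence a vertex $w\in\Delta_{r-1}$ of degree
two. By Lemma \ref{hall}, $w\in D$. Select one such $w$ on each cycle. Its
neighbours on the cycle are $w+e_i$ and $w+e_j$ for some $i\ne j$. Pick $k$
with $w_k\ge1$. Exchanging $i$ and $j$ if necessary, we may assume that
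$i\ne k$. Put
$$
   u=w+e_i,\qquad w'=u-e_k\in\Delta_{r-1}.
$$
Since $|w-w'|=2$, property (D1) shows that $w'\notin D$ and that different
cycles give different points $w'$.

Now replace the edge $\{u,w\}$ by $\{u,w'\}$, one cycle at a time. Just before
this replacement, $w'$ is unused or has degree one, because $w'\notin D$ and no
other replacement involves $w'$. In particular, $w'$ is not on any cycle. The
replacement therefore opens the cycle into a path and attaches this path to
another path or to an unused vertex. It creates no cycle, keeps all degrees at
most two, and does not change the degrees on $\Delta_r$. In the end we have a
path system with no end in $\Delta_r$.
\end{proof}

We close this section by iterating Proposition \ref{layer}. The point of the
next statement is that the target set does not depend on $r$.

\begin{proposition}\label{cap}
Let $b=r_0+d$ and $\mathbb H=\{x\in\Z^d:x_d\ge0\}$. For all $r\ge b$,
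$$
   S_r\cap\mathbb H\red{B_r\cap\mathbb H}\{x\in B_b:x_d=0\}.
$$
\end{proposition}

\begin{proof}
Split $\mathbb H$ into $2^{d-1}$ disjoint orthants by requiring, for each
$i<d$, either $x_i\ge0$ or $x_i\le-1$. Let $O$ be one of them and let $a$ be
its apex. Then $|a|\le d-1$ and $|x|=|a|+|x-a|$ for $x\in O$. Hence a lattice
symmetry maps the sets $S_t\cap O$, $t\ge|a|$, onto the sets $\Delta_{t-|a|}$.
For $t>b$, Proposition \ref{layer} and (R2) give
$$
   S_t\cap\mathbb H\red{(S_t\cup S_{t-1})\cap\mathbb H}S_{t-1}\cap\mathbb H .
$$
By (R3) we can pass from $S_r\cap\mathbb H$ to $S_b\cap\mathbb H$ within
$(B_r\setminus B_{b-1})\cap\mathbb H$. Finally, $B_b\cap\mathbb H$ is the
disjoint union of the segments from $(y,b-|y|)$ to $(y,0)$, where
$y\in\Z^{d-1}$ and $|y|\le b$. Their upper endpoints form $S_b\cap\mathbb H$.
We apply (R1) to each segment and conclude with (R2) and (R3).
\end{proof}

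\section{Clearing a Cube and Moving an Endpoint}\label{section3}

Our aim in this section is the following theorem, from which we then derive
Theorem \ref{main}.

\begin{theorem}\label{clear}
For all integers $d\ge1$ and $s\ge1$ there is $r_*(d,s)\ge ds$ such that
\begin{equation}\label{cleareq}
   S_r\red{B_r\setminus Q_s}\{-se_1,se_1\}\qquad\text{for all }r\ge r_*(d,s).
\end{equation}
\end{theorem}

Nothing is assumed here about the number of ends on $S_r$ or about the way they
are paired outside the ball. The proof is by induction on $d$. We cut $B_r$
into a bounded number of equatorial slices and two caps. The slices are treated
by the induction hypothesis and the caps by Proposition \ref{cap}. This leaves
a bounded number of ends around an empty box.

To deal with these ends we need an auxiliary result. Recall that, by Menger's
theorem, any two sets of two vertices in a $2$-connected graph can be joined by
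two disjoint paths, possibly of length zero.

\begin{lemma}\label{comb}
Let $H_0,\dots,H_m$ be pairwise disjoint finite subsets of $\Z^d$ such that
$1\le\#H_0\le m$, the sets $H_1,\dots,H_{m-1}$ are connected, and $H_m$ is
$2$-connected. Suppose that there are pairwise disjoint lattice paths
$(\ell_u(0),\dots,\ell_u(m))$, $u\in H_0$, with $\ell_u(0)=u$ and
$\ell_u(t)\in H_t$ for all $t$. Then, for any distinct $v,v'\in H_m$,
$$
   H_0\red{H_0\cup\dots\cup H_m}\{v,v'\}.
$$
\end{lemma}

\begin{proof}
We proceed in stages $t=1,\dots,m-1$ and only consider ends in
$H_0\cup\dots\cup H_m$. Before stage $t$, all of them have the form
$\ell_u(t-1)$, and $H_t,\dots,H_m$ are unused. Prolong each end by one edge to
$\ell_u(t)$. The used vertices of $H_t$ are now precisely the ends.

If there are at least three ends, then two of them belong to different
components. Choose such a pair at minimal distance in $H_t$, and a shortest
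path in $H_t$ between them. This path contains no third end, for such an end
would form a closer pair from different components with one of the two. Adding
the path therefore gives a path system with two ends fewer. If there are at
most two ends, we add nothing further in this stage.

After stage $m-1$ at most two ends are left. Prolong them into $H_m$ and lead
them to $\{v,v'\}$ along disjoint paths in $H_m$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{clear}$]
For $d=1$ the claim holds with $r_*(1,s)=s$, by (R1) and (R2). Let $d\ge2$ and
assume that it holds in dimension $d-1$. Let $b$ be as in Proposition
\ref{cap}. We may assume that $s>b$, because \eqref{cleareq} for one value of
$s$ implies it for all smaller values by prolonging the ends along the first
axis. Write $x=(y,x_d)$ with $y\in\Z^{d-1}$ and set
$$
   k=4+2\,\#\{y\in\Z^{d-1}:|y|\le b\},\qquad L=s+k,
$$
$$
   r_*(d,s)=\max\big\{r_*(d-1,3L)+L,\ 3dL\big\}.
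$$
Let $r\ge r_*(d,s)$ and consider a path system with no vertex in $B_{r-1}$. It
suffices to treat such systems, since any vertices in $Q_s$ can be renamed as
points outside the lattice and the added edges will avoid $Q_s$.

\medskip
\emph{Step 1.} The ball $B_r$ is the disjoint union of the slices
$B_r\cap\{x_d=j\}$, $|j|<L$, and the caps $B_r\cap\{\pm x_d\ge L\}$.

The $j$th slice is a $(d-1)$-dimensional ball of radius
$r-|j|\ge r_*(d-1,3L)$, and its sphere is $S_r\cap\{x_d=j\}$. By the induction
hypothesis we can add edges in this slice, avoiding $\{\|y\|_\infty<3L\}$, so
that the ends in the slice lie in $\{\pm3Le_1+je_d\}$.

Each cap is a half-ball of radius $r-L\ge b$ with centre $\pm Le_d$. By
Proposition \ref{cap} we can add edges in the cap so that the ends in it lie in
$\{(y,\pm L):|y|\le b\}$.

We perform these operations one after the other. Afterwards the box
$$
   E=\{(y,x_d):\|y\|_\infty<3L,\ |x_d|<L\}\subset B_{r-1}
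$$
is still unused.

\medskip
\emph{Step 2.} Let $I_t=\{te_1+je_d:|j|<L\}$ and $m=2L-1$. We apply Lemma
\ref{comb} with
$$
   H_t=I_{3L-t}\quad(0\le t<m),\qquad H_m=I_{L+1}\cup I_L,
$$
and with the straight paths in direction $-e_1$. Here $\#H_0=m$, the sets
$H_1,\dots,H_m$ lie in $E$, and $H_m$ is a $2\times m$ grid, hence
$2$-connected. The ends in $I_{3L}$ are thereby replaced by ends in
$\{Le_1,Le_1+e_d\}$. We do the same, reflected, on the side $x_1<0$. Now $Q_L$
is still unused, and all ends in $B_r$ belong to the set
$$
   U=\{(y,\pm L):|y|\le b\}\cup\{\pm Le_1,\ \pm Le_1+e_d\},
$$
which has $k$ elements.

\medskip
\emph{Step 3.} We apply Lemma \ref{comb} once more, with $m=k$, $H_0=U$ and
$$
   H_t=\{x:\|x\|_\infty=L-t\},\qquad1\le t\le k.
$$
These sets are $2$-connected. For $d=2$ they are cycles. For $d\ge3$ each is a
union of $2$-connected faces, and adjacent faces share at least two vertices.
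As paths we take
$$
   t\mapsto(y,\pm(L-t)),\quad|y|\le b,\qquad\text{and}\qquad
   t\mapsto\pm(L-t)e_1+je_d,\quad j\in\{0,1\}.
$$
Since $L-t\ge s>b\ge1$, they are pairwise disjoint and lie in $H_t$ at time
$t$. The points $\pm se_1$ belong to $H_k$, so the lemma allows us to leave no
other ends in $B_r$. None of the three steps has used a vertex of $Q_s$.
\end{proof}

From now on let $d\ge2$. Theorem \ref{clear} enables us to move the endpoint of
an arbitrary walk.

\begin{proposition}\label{move}
There is $\rho=\rho(d)$ with the following property. Let $a,x,y\in\Z^d$ be
distinct and $|x-y|=1$. For every self-avoiding walk $\omega$ from $a$ to $x$
there is a self-avoiding walk $T\omega$ from $a$ to $y$ which differs from
$\omega$ only in edges having both endpoints in $x+B_\rho$.
\end{proposition}

\begin{proof}
We may assume that $x=0$. Let $r_1=r_*(d,2)$ and $\rho=r_*(d,r_1+1)>r_1$. Put
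$$
   (r,s)=\begin{cases}(r_1,2),&|a|>r_1;\\ (\rho,r_1+1),&|a|\le r_1.\end{cases}
$$
In both cases $y\in Q_s\subset B_{r-1}$. Delete from $\omega$ all edges with
both endpoints in $B_r$. The remaining edges form a path system with no vertex
in $B_{r-1}$. By Theorem \ref{clear} it can be extended inside $B_r$ to a path
system $F$ which consists of lattice edges, avoids $Q_s$, and has no ends in
$B_r$ other than possibly $\pm se_1$. Outside $B_r$ the degrees in $F$ are the
same as in $\omega$.

Suppose that $|a|>r_1$. Then $a$ is the only end of $F$ outside $B_r$. The
number of ends is even, so $F$ has exactly two ends. It is therefore a single
path from $a$ to one of the points $\pm se_1$. We continue it inside $Q_s$ to
$y$.

Suppose that $|a|\le r_1$. Then $a\in Q_s$, and $F$ has no end outside $B_r$.
Thus $F$ is either empty or a single path from $-se_1$ to $se_1$. In the first
case let $T\omega$ be any self-avoiding walk from $a$ to $y$ in $Q_s$. In the
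second case prolong the ends to $\pm(s-1)e_1$, and join these two points to
$\{a,y\}$ by disjoint paths in the $2$-connected graph $Q_s$.
\end{proof}

Let $J=J(d)$ be the number of lattice edges with at least one endpoint in
$B_\rho$. A self-avoiding walk starting at $a$ is determined by its set of
edges. Hence
\begin{equation}\label{mult}
   \big||T\omega|-|\omega|\big|\le J
   \qquad\text{and}\qquad T\text{ is at most $2^J$-to-one}.
\end{equation}
Taking $a=0$, we find for all $n$ and all neighbours $x,y\ne0$
\begin{equation}\label{window}
   c_n(x)\le2^J\sum_{m\ge0:\ |m-n|\le J}c_m(y).
\end{equation}

It remains to compare nearby lengths, uniformly in the endpoint. The argument
is the pattern exchange from \cite{K} and \cite[Section 7.3]{MS}, and it uses
two classical theorems. The first is due to Hammersley \cite{Ham}, see also
\cite[Section 3.2]{MS}. If $p_m$ is the number of self-avoiding polygons with
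$m$ edges, up to translation, then
\begin{equation}\label{poly}
   p_m^{1/m}\to\mu\qquad\text{as }m\to\infty\text{ through even values}.
\end{equation}
The second is Kesten's pattern theorem, in the form given in
\cite[Theorem 7.2.3]{MS}. Let $P$ be a self-avoiding walk in a lattice cube $Q$
which joins two corners of $Q$. We say that $(P,Q)$ \emph{occurs at step $j$}
of $\omega$ if, for some $v\in\Z^d$, we have $\omega_{j+i}=P_i+v$ for
$0\le i\le|P|$ and $\omega$ has no other vertex in $Q+v$. Then there are
$\kappa>0$ and $\mu_1<\mu$ such that, for large $n$, at most $\mu_1^n$ of the
$n$-step walks from $0$ have fewer than $\kappa n$ occurrences of $(P,Q)$.

\begin{proposition}\label{length}
There are $A\ge1$, $\theta_0>0$ and $n_0$, depending only on $d$, such that
$$
   A^{-1}c_n(x)\le c_{n+2}(x)\le A\,c_n(x)
   \qquad\text{for }n\ge n_0\text{ and }0<|x|\le\theta_0n.
$$
\end{proposition}

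\begin{proof}
We may assume that $n$ and $|x|$ have the same parity and, by symmetry, that
$x_1\ge1$.

\medskip
\emph{Step 1.} Let $m=n-|x-e_1-e_2|$. This number is even and at least
$n-|x|-2$. Every polygon has an edge in the hyperplane where its first
coordinate is maximal. By symmetry, at least $p_m/(d-1)$ of the $m$-edge
polygons have such an edge parallel to $e_2$. Translate such a polygon so that
this edge is $\{0,e_2\}$, and delete the edge. This gives a walk from $0$ to
$e_2$ whose first coordinate is never positive. Continue it to $e_1+e_2$ and
then along a fixed shortest path to $x$. The added vertices have positive first
coordinate, so the result is an $n$-step self-avoiding walk. It determines the
polygon, and therefore
\begin{equation}\label{lower}
   c_n(x)\ge\frac{p_m}{d-1}.
\end{equation}

\medskip
\emph{Step 2.} Let $Q=\{0,1,2,3\}^d$ and
$$
   P=(0,e_1,2e_1,3e_1),\qquad P'=(0,e_1,e_1+e_2,2e_1+e_2,2e_1,3e_1).
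$$
Choose $\kappa\in(0,1)$ and $\mu_1<\mu$ such that the pattern theorem holds for
both $(P,Q)$ and $(P',Q)$. Choose $\theta_0\in(0,1)$ with
$\mu^{1-\theta_0}>\mu_1$. By \eqref{poly} and \eqref{lower}, for large $n$ and
uniformly in $0<|x|\le\theta_0n$,
$$
   c_n(x)\ge2\mu_1^n\qquad\text{and}\qquad c_{n+2}(x)\ge2\mu_1^{n+2}.
$$

Let $M$ be the number of pairs $(\omega,j)$ where $\omega$ is an $n$-step walk
from $0$ to $x$ and $(P,Q)$ occurs at step $j$. Replacing this copy of $P$ by
$P'$ is a bijection onto the pairs $(\omega',j)$ where $\omega'$ is an
$(n+2)$-step walk from $0$ to $x$ and $(P',Q)$ occurs at step $j$. On either
side, every walk has at most $n$ occurrences, and at least half of the walks
have at least $\kappa n$. Consequently
$$
   \tfrac12\kappa n\,c_n(x)\le M\le n\,c_n(x),\qquad
   \tfrac12\kappa n\,c_{n+2}(x)\le M\le n\,c_{n+2}(x),
$$
and the claim follows with $A=2/\kappa$.
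\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $\theta=\theta_0/3$, and take $N$ so large that $n-J\ge n_0$ and
$2\theta n+1\le\theta_0(n-J)$ for all $n\ge N$.

\medskip
\emph{Step 1.} Let $n\ge N$ and let $x,y\ne0$ be neighbours with
$|y|\le2\theta n+1$. Proposition \ref{length} gives $c_m(y)\le A^J\bar c_n(y)$
for $n-J\le m\le n+1+J$. Since $\bar c_n(x)$ equals $c_n(x)$ or $c_{n+1}(x)$,
we get from \eqref{window}
\begin{equation}\label{neigh}
   \bar c_n(x)\le C_0\,\bar c_n(y),\qquad C_0=(2J+1)(2A)^J.
\end{equation}

\medskip
\emph{Step 2.} Let $x,y$ be distinct and non-zero with $|x|,|y|\le\theta n$. We
join them by a lattice path which avoids the origin. If they differ in at least
two coordinates, then adjusting the coordinates in increasing and in decreasing
order gives two shortest paths without a common inner vertex, and one of these
avoids $0$. If they differ in one coordinate, we use the straight segment,
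shifted sideways by one unit if it contains $0$. In each case the path has at
most $|x-y|+2\le3|x-y|$ steps, and its vertices have norm at most
$|x|+|y|+1\le2\theta n+1$. Applying \eqref{neigh} along it proves
\eqref{harnack} with $C=C_0^3$.
\end{proof}

\section{Extensions: Two-Point Functions and Polygons}\label{section4}

Proposition \ref{move} applies to every walk, so it needs no information about
typical configurations. It can therefore be used at and above the critical
point, and for self-attracting walks. Let $\tau(\omega)$ be the number of
lattice edges which join two vertices of $\omega$ but are not edges of
$\omega$. For $\Lambda\subset\Z^d$, $z>0$ and $\beta\in\mathbb R$ define
$$
   G^\Lambda_{z,\beta}(a,x)=\sum_\omega z^{|\omega|}e^{\beta\tau(\omega)}
   \in[0,\infty],
$$
where the sum is over all self-avoiding walks from $a$ to $x$ in $\Lambda$.

\begin{theorem}[Local Harnack inequality]\label{green}
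Let $d\ge2$, and let $a,x,y\in\Lambda$ be distinct with $|x-y|=1$ and
$x+B_\rho\subset\Lambda$. Then, for all $z>0$ and $\beta\in\mathbb R$,
$$
   G^\Lambda_{z,\beta}(a,x)\le
   \Big(2e^{|\beta|}\max\{z,z^{-1}\}\Big)^J\,G^\Lambda_{z,\beta}(a,y).
$$
\end{theorem}

\begin{proof}
If $\omega$ lies in $\Lambda$, then so does $T\omega$. The two walks have the
same vertices outside $x+B_\rho$. Hence only edges which meet $x+B_\rho$ can
contribute differently to $\tau$, and $|\tau(T\omega)-\tau(\omega)|\le J$. Now
use \eqref{mult} and sum over $\omega$.
\end{proof}

For $\Lambda=\Z^d$, $\beta=0$ and $a=0$ we recover the two-point function
$G_z$. Choosing a root and an orientation of a polygon shows that
\begin{equation}\label{root}
   d\,c_{m-1}(e_1)=m\,p_m\qquad\text{for even }m\ge4.
\end{equation}

\begin{corollary}
Let $d\ge2$ and $0<z_0<z_c$. There is $C=C(d,z_0)$ such that
$$
   G_z(x)\le C^{|x-y|}\,G_z(y)
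   \qquad\text{for all }z\in[z_0,z_c]\text{ and }x,y\ne0.
$$
Moreover, the following statements are equivalent:
\begin{itemize}
\item[(1)] $G_{z_c}(x)<\infty$ for some $x\ne0$.
\item[(2)] $G_{z_c}(x)<\infty$ for all $x$.
\item[(3)] $\sum_mm\,p_m\,\mu^{-m}<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{green} along the path from Step 2 of the proof of Theorem
\ref{main}. This gives the inequality and, since $G_{z_c}(0)=1$, the
equivalence of (1) and (2). By \eqref{root}, statement (3) says that
$G_{z_c}(e_1)<\infty$.
\end{proof}

Finally, Theorem \ref{main} transfers estimates for polygons to walks with any
fixed endpoint. As an example we take the closing probability. Improving on
\cite{DGHM}, Hammond \cite{H19} proved that $c_n(e_1)/c_n\le n^{-1/2+o(1)}$ in
every dimension $d\ge2$.

\begin{corollary}
Let $d\ge2$ and fix $x\ne0$. Denote by $m$ the even number in $\{n+1,n+2\}$.
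There is $M=M(d,x)$ such that, for all large $n$,
$$
   M^{-1}\,m\,p_m\le\bar c_n(x)\le M\,m\,p_m .
$$
The probability that a uniformly chosen $n$-step self-avoiding walk from $0$
ends at $x$ is at most $n^{-1/2+o(1)}$.
\end{corollary}

\begin{proof}
Since $\bar c_n(e_1)=c_{m-1}(e_1)$, the first claim follows from Theorem
\ref{main} and \eqref{root}. For the second, note that $c_{m-1}\le2d\,c_n$.
Hence $c_n(x)/c_n$ is at most a constant multiple of $c_{m-1}(e_1)/c_{m-1}$,
and Hammond's bound applies.
\end{proof}

\end{document}
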